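\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[papersize={8.5in,11in}]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Strong-Field Black Hole Mergers in Modified Gravity (MOG)\\ and the Masses of GW190521}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that modified gravity (MOG), with $G=G_N(1+\alpha)$, lowers the black hole masses inferred from GW190521 by a factor $1+\alpha$. We solve the MOG two-body problem at leading order in $1/(1+\alpha)$ and to all orders in $GM/r$, for any mass ratio and aligned spins. The Lagrangian, the radiated flux and the horizon absorption are found in closed form, and they determine the waveform through inspiral, merger and ringdown. The solution requires a correction to the Ferrell--Eardley moduli space metric, starting at order $G^4$, which removes the conflict of that metric with cosmic censorship. At a given merger frequency the masses fall as $(1+\alpha)^{-3/2}$, faster than was proposed. If the inspiral of GW190521 ended in the observed band, then at this order and for non-spinning holes $m_1\lesssim217M_\odot(1+\alpha)^{-3/2}$.
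\end{abstract}

\section{Introduction}

Moffat~\cite{Moffat2020} has argued that MOG resolves the puzzle posed by GW190521. In general relativity (GR) this signal, about four cycles between 30 and 80 Hz, comes from black holes with $m_1=85^{+21}_{-14}M_\odot$ and $m_2=66^{+17}_{-18}M_\odot$ at redshift $z\simeq0.82$~\cite{Abbott}. Pair instability, however, should prevent stars from leaving black holes between about $50M_\odot$ and $130M_\odot$~\cite{Woosley}. In MOG the coupling is $G=G_N(1+\alpha)$, and a body of mass $m$ carries a repulsive vector charge $\sqrt{\alpha G_N}\,m$~\cite{MOG}. By putting the enlarged $G$ into the Newtonian chirp formula, ref.~\cite{Moffat2020} reduced all masses by $1+\alpha$, with $\alpha=2$--$4$. This assumes that the vector force fades during coalescence. Testing the assumption requires the strong-field dynamics.

Bozzola and Paschalidis used the fact that a MOG binary is a pair of Einstein--Maxwell black holes with charge-to-mass ratio $\lambda=\sqrt{\alpha/(1+\alpha)}$. They found $\alpha\lesssim0.19$ for GW150914, at fixed mass ratio and zero spin~\cite{BP1}, so a large $\alpha$ is possible only if it varies between sources. Their quasi-circular simulations reach $\lambda=0.6$, or $\alpha=0.56$~\cite{BP2}. For general charges the motion and radiation are known to second post-Newtonian (2PN) order~\cite{Placidi1,Placidi2}, and conservative scattering to order $G^3$~\cite{WG}. Mergers at larger $\alpha$ have been estimated from test-particle orbits~\cite{BP2,Estimates}.

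At $\lambda=1$ the static forces cancel. Following Manton~\cite{Manton}, Ferrell and Eardley (FE) described slow motion in this case by a metric on the space of static solutions~\cite{FE}, and Camps, Hadar and Manton computed the radiation~\cite{CHM}. That system has no stable bound orbits, and some of its mergers would violate cosmic censorship. Andrade, Kelly and Marolf found that such metrics can depend on how the horizon is regulated~\cite{AKM}. A recent study of dilatonic black holes also finds that the interior must be specified at order $G^4$~\cite{Axion}; we have not compared its results with ours.

Here we treat large but finite $\alpha$, where the binary is bound and moves slowly even at merger. Our new results are the strong-field Lagrangian (\ref{L}), the absorption rate (\ref{abs}), the resulting innermost stable circular orbit (ISCO), remnant and ringdown, and the mass formula (\ref{mass}). The derivation is a matched asymptotic expansion, with errors assigned by power counting as in post-Newtonian theory.

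\section{MOG Field Equations and Near-Extremal Black Holes}

As in ref.~\cite{Moffat2020}, we hold $\alpha$ constant and neglect the mass of the vector field. With $F=dA$ and signature $(-+++)$, the vacuum equations are
\be
R_{\mu\nu}=2G\Bigl(F_{\mu\sigma}{F_\nu}^{\sigma}-\frac14g_{\mu\nu}F^2\Bigr),\qquad\nabla_\nu F^{\mu\nu}=0,
\ee
and the Kerr-MOG black hole is the Kerr--Newman solution. Until Section 5 we set $G=c=1$. We define
\be
\epsilon=1-\lambda^2=\frac1{1+\alpha},\qquad M=m_1+m_2,\qquad\mu=\nu M=\frac{m_1m_2}{M}.
\ee
The index $a$ labels one hole and $b$ its companion. A hole has charge $q_a=\lambda m_a$ and spin $|S_a|\le\sqrt\epsilon\,m_a^2$, which we take along the orbital axis. For small $\epsilon$ its mass excess and surface gravity are given by
\be
\label{kappa}
\delta_a\equiv m_a-q_a=\frac{\epsilon m_a}{2},\qquad\kappa_a^2=\frac{2\delta_a}{m_a^3}-\frac{S_a^2}{m_a^6}.
\ee

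Let $(r,\phi)$ be polar coordinates of the separation $\bm x_1-\bm x_2$. We take $\epsilon\to0$ at fixed $r/M$. The net force is $O(\epsilon)$, so bound velocities are $v=O(\sqrt\epsilon)$. Through first order in $v$ the fields are
\be
ds^2=-\psi^{-2}(dt+\bm W\!\cdot d\bm x)^2+\psi^2d\bm x^2,\qquad
A=\psi^{-1}(dt+\bm W\!\cdot d\bm x)+\bm P\cdot d\bm x,
\ee
where $\psi=1+\psi_1+\psi_2$, $\psi_a=m_a/r_a$ and $r_a=|\bm x-\bm x_a(t)|$. Setting $\bm W=\bm P=0$ gives the static Majumdar--Papapetrou solution~\cite{MP}. Put
\be
\bm w=\nabla\times\bm W,\quad\bm p=\nabla\times\bm P,\quad
\bm B=\sum_a\nabla\psi_a\times\bm v_a,\quad\bm H=\frac{\bm p}{\psi^2}+\frac{\bm w}{\psi^3}.
\ee
Here $\bm H$ is the magnetic field seen by static observers. The equations at first order in $v$ are Amp\`ere's law and the momentum constraint (ref.~\cite{FE} and Eq.~(2.39) of ref.~\cite{AKM}):
\be
\label{first}
\nabla\times(\bm H-\bm B)=0,\qquad\nabla\times\Bigl(\frac{\bm H}{\psi}-\frac{\bm w}{4\psi^4}\Bigr)=0.
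\ee

We need boundary conditions at the holes. At a small distance $\rho$ from hole $a$,
\be
\label{psinear}
\psi=\frac{m_a}{\rho}+C_a+\frac{m_b}{r^2}\rho\cos\vartheta+\dots,\qquad C_a=1+\frac{m_b}{r},
\ee
where $\vartheta$ is the angle from the companion. In the variables $\rho'=C_a\rho$ and $dt'=dt/C_a$ this is the weakly perturbed throat of an isolated hole. For $\epsilon>0$ the throat ends at a horizon at $\rho'=m_a^2\kappa_a$. The slow-motion expansion overlaps with black hole perturbation theory in the region $\sqrt\epsilon M\ll\rho\ll M$.

The radiative perturbations of a charged hole decouple into two families of each parity~\cite{Moncrief}. In the throat, with $y=\rho'/(m_a^2\kappa_a)$, a mode of corotating frequency $\omega$ in advanced time obeys
\be
\label{throat}
\frac{d}{dy}\Bigl[(y^2-1)\frac{dZ}{dy}\Bigr]-\frac{2i\omega}{\kappa_a}\frac{dZ}{dy}-\Delta(\Delta-1)Z=0.
\ee
One family has $\Delta=\ell+2$ with $\ell\ge1$. The other has $\Delta=\ell$ with $\ell\ge2$, and its tensor and vector energy fluxes are in the ratio $(\ell+2):(\ell-1)$. The solutions behave as $\rho^{\Delta-1}$ and $\rho^{-\Delta}$ for $y\gg1$. A condition imposed at a small radius $\rho_0$ admixes the second solution with relative size $(\rho_0/M)^{2\Delta-1}$ at $\rho\sim M$. Since $\Delta\ge2$, this is negligible, and the exterior field must have bounded invariants as $\rho\to0$.

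At fixed charge, the only other perturbations change the mass and spin of the hole. They correspond to the soft modes familiar from near-extremal thermodynamics~\cite{JT}. They are not suppressed by the throat, and must be fixed by requiring that $\delta_a$ and $S_a$ be conserved on the orbital time scale.

\section{Strong-Field Motion of Binary Black Holes}

The Lagrangian at order $\epsilon$ is quadratic in the velocities. Reflection in the plane containing the holes and the orbital axis reverses rotations and preserves radial motions. The two kinds of motion therefore contribute separately.

We begin with rotation. The general solution of (\ref{first}) can be written with two functions $\beta$ and $\chi$ as
\be
\label{H}
\bm H=\bm B-\nabla\Bigl(\frac{\beta}{\psi^2}+\frac\chi3\Bigr),\qquad
\frac{\bm H}{\psi}-\frac{\bm w}{4\psi^4}=-\nabla\Bigl(\frac{\beta}{2\psi^3}+\frac{\chi}{4\psi}\Bigr),
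\ee
which gives
\begin{align}
\bm p&=\nabla\beta+\psi\chi\nabla\psi-3\psi^2\bm B,\\
\label{w}
\bm w&=2\beta\nabla\psi-2\psi\nabla\beta-\tfrac13\nabla(\psi^3\chi)+4\psi^3\bm B.
\end{align}
Both fields are curls. Using $\nabla^2\psi=0$ and $\nabla\cdot\bm B=0$, we find
\be
0=\nabla\cdot\bm w+2\psi\nabla\cdot\bm p=-\tfrac13\psi^3\nabla^2\chi.
\ee
The functions $\beta$ and $\chi$ are odd under reflection in the orbital plane, so they have no monopoles. Consider the invariant $H_\parallel=-\bm H\cdot\nabla\psi/|\nabla\psi|$, the magnetic field along the electric field. A pole $\chi\sim\rho^{-\ell-1}$ gives $H_\parallel\sim\rho^{-\ell-2}$ and is excluded. Since $\chi$ also decays at infinity, $\chi=0$. Then $\nabla\cdot\bm p=0$ becomes
\be
\label{beta}
\nabla^2\beta=6\psi\nabla\psi\cdot\bm B=-6m_1m_2r^2\dot\phi\,\frac{\psi x_3}{r_1^3r_2^3},
\ee
where $x_3$ is the height above the orbital plane. A homogeneous solution $\beta\sim\rho^{-\ell-1}$ gives $H_\parallel\sim(\ell-1)\rho^{-\ell}$. Exactly one free constant therefore remains at each hole, a dipole, which we write as $m_a^3\Omega_a$.

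Passing to the rest frame of hole $a$ leaves $\beta$ unchanged and replaces $\bm B$ by $\nabla\psi_b\times(\bm v_b-\bm v_a)$. With $\theta$ the angle from the orbital axis and $B_a=m_b\dot\phi/r$, we have
\begin{align}
B_\rho&=B_a\cos\theta\Bigl(1+\frac{3\rho}{r}\cos\vartheta+\dots\Bigr),\\
\beta&=\cos\theta\Bigl[\frac{m_a^3\Omega_a}{\rho^2}+3m_aB_a\Bigl(\frac{m_a}{\rho}+C_a+\frac{m_a}{r}\cos\vartheta\Bigr)+\dots\Bigr].
\end{align}
Equation (\ref{w}) gives $w_\rho\to2m_a^4\Omega_a\cos\theta/\rho^4$, which is a rigid rotation of the throat with angular velocity $\Omega_a$. Equations (\ref{psinear}) and (\ref{H}) give
\be
\label{Hpar}
H_\parallel=\frac{2m_a^3(C_a\Omega_a-B_a)}{(m_a+C_a\rho)^3}\cos\theta-\frac{3m_b}{r^2}(\dot\phi-\Omega_a)\rho\cos\theta\cos\vartheta+O(\rho^2).
\ee
A slowly rotating hole with $q_a\simeq m_a$ has $H_\parallel=2S_a\cos\theta/m_a^3$ on its horizon. Hence
\be
\label{S}
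S_a=m_a^3(C_a\Omega_a-B_a).
\ee

The total angular momentum $J$ is read from the radial component $4J\cos\theta/|\bm x|^3$ of $\bm w$ at infinity. By (\ref{w}), it equals $\mu r^2\dot\phi$ plus the dipole moment of $\beta$. The source in (\ref{beta}) contributes $-(4\pi)^{-1}\int x_3\nabla^2\beta\,d^3x$ to this moment. Using $r_1^{-1}=\frac12\nabla^2r_1$ and $r_1^{-2}=\nabla^2\ln r_1$ and integrating by parts,
\be
\int\frac{x_3^2\,d^3x}{r_1^3r_2^3}=2\pi\,\partial_3^2r_1\big|_{\bm x_2}=\frac{2\pi}{r},\qquad
\int\frac{x_3^2\,d^3x}{r_1^4r_2^3}=2\pi\,\partial_3^2\ln r_1\big|_{\bm x_2}=\frac{2\pi}{r^2}.
\ee
It follows that
\be
\label{J0}
J=I_0\dot\phi+\sum_am_a^3\Omega_a,\qquad I_0=\mu r^2+3m_1m_2(r+M).
\ee
The canonical momenta are $\partial L/\partial\Omega_a=S_a$ and $\partial L/\partial\dot\phi=J-S_1-S_2$. Equations (\ref{S}) and (\ref{J0}) satisfy the integrability conditions, and give
\be
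\label{Lrot}
L_{\rm rot}=\frac12I_{\rm FE}\dot\phi^2+\sum_am_a^3\Bigl(\frac12C_a\Omega_a^2-B_a\Omega_a\Bigr),\qquad I_{\rm FE}=I_0+\sum_a\frac{m_a^3m_b}{r}.
\ee
The coefficient $I_{\rm FE}/r^2=\mu[(1+M/r)^3-2\mu M^2/r^3]$ is the FE metric~\cite{FE,CHM}.

For radial motion we replace each hole by a thin spherical shell of dust, with charge equal to rest mass, at a radius $R_a$ deep in the throat. By Birkhoff's theorem and the decoupling described in Section 2, the exterior cannot distinguish a freely collapsing shell from a hole of the same charge and total mass. For axisymmetric flow without rotation, the FE Lagrangian for such dust, with coordinate density $\varrho$ and velocity $\bm u$, is~\cite{FE}
\be
\label{dust}
L=\int d^3x\Bigl[\frac12\varrho\psi^3u^2-\frac3{8\pi}\psi^2(\dot\psi^2+B^2)\Bigr].
\ee
Here $\nabla^2\psi=-4\pi\varrho$, $\bm B=\nabla\times\bm K$ and $\nabla^2\bm K=-4\pi\varrho\bm u$. For small shells of fixed radius, (\ref{dust}) reduces to their result $\frac12I_{\rm FE}\dot r^2/r^2$.

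Now let $R_a$ vary. This adds a radial velocity $\dot R_a$ to the shell, adds $-m_a\dot R_a/R_a^2$ to $\dot\psi$ inside it, and leaves $\bm B$ unchanged. Let $\bar\psi=C_a+m_a/R_a$ be the mean of $\psi$ on the shell. The new terms in (\ref{dust}) are
\be
\frac12m_a\bar\psi^2\Bigl(\bar\psi-\frac{m_a}{R_a}\Bigr)\dot R_a^2+m_aR_a\bar\psi^2\dot R_a\bigl(\bm v_a\cdot\nabla\psi_b+\partial_t\psi_b\bigr).
\ee
In each bracket the first term comes from the dust and the second from the interior. The brackets equal $C_a$ and $\dot C_a$. With $s_a=\dot R_a/R_a$ and $R_a\to0$, we obtain
\be
\label{Lrad}
L_{\rm rad}=\frac12I_{\rm FE}\frac{\dot r^2}{r^2}+\sum_am_a^3\Bigl(\frac12C_as_a^2+\dot C_as_a\Bigr).
\ee

The momentum $\Pi_a=m_a^3(C_as_a+\dot C_a)$ is conserved, as is $S_a$. The energy of an isolated body at rest identifies $\delta_a=(\Pi_a^2+S_a^2)/2m_a^3$. We eliminate $s_a$ and $\Omega_a$ by forming the Routhian $L_{\rm rot}+L_{\rm rad}-\sum_a(\Pi_as_a+S_a\Omega_a)$, which equals
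\be
\frac12I_{\rm FE}\Bigl(\frac{\dot r^2}{r^2}+\dot\phi^2\Bigr)-\sum_a\frac{(\Pi_a-m_a^3\dot C_a)^2+(S_a+m_a^3B_a)^2}{2m_a^3C_a}.
\ee
The term $\Pi_a\dot C_a/C_a$ is a total derivative, and $\dot C_a^2+B_a^2=(m_b/r)^2(\dot r^2/r^2+\dot\phi^2)$. The Lagrangian of the binary is therefore
\be
\label{L}
L=\frac12I(r)\Bigl(\frac{\dot r^2}{r^2}+\dot\phi^2\Bigr)-\sum_a\frac{\delta_ar+S_am_b\dot\phi}{r+m_b},
\ee
\be
\label{I}
I(r)=\mu r^2+3m_1m_2(r+M)+\frac{m_1^3m_2}{r+m_2}+\frac{m_2^3m_1}{r+m_1}.
\ee
No expansion in $M/r$ or $\nu$ has been made, and the omitted terms are of relative order $\epsilon$. The energy in excess of the total charge, and the angular momentum, are
\be
\label{EJ}
E=\frac12I\Bigl(\frac{\dot r^2}{r^2}+\dot\phi^2\Bigr)+\sum_a\frac{\delta_a}{C_a},\qquad J=I\dot\phi+\sum_a\frac{S_a}{C_a}.
\ee
The potential is $O(\epsilon)$ at every separation, so the vector repulsion does not fade during the merger.

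The FE metric corresponds to setting $\Omega_a=s_a=0$. In that case $S_a=-m_a^3B_a$ and $\Pi_a=m_a^3\dot C_a$ change along the orbit, which would require external torque and work. For free black holes $I_{\rm FE}$ must be replaced by $I$. The difference between the Lagrangians begins with $m_a^3m_b^2v^2/r^4$, of order $G^4$, so comparisons through order $G^3$~\cite{WG} are unaffected.

\section{Gravitational Waves from Inspiral, Merger and Ringdown}

Circular orbits with $\dot\phi=\Omega$ satisfy $\partial L/\partial r=0$:
\be
\label{Kepler}
\frac12I'(r)\Omega^2=\sum_a\frac{m_b(\delta_a-S_a\Omega)}{(r+m_b)^2}.
\ee
For $S_a=0$ and $\delta_a=\epsilon m_a/2$, the expansion at large $r$ is
\be
\Omega^2=\frac{\epsilon M}{r^3}\Bigl[1-\frac{5M}{2r}+\Bigl(\frac{21}4-3\nu\Bigr)\frac{M^2}{r^2}+\dots\Bigr].
\ee
This agrees, at first order in $\epsilon$, with the 2PN result in Eq.~(31) of ref.~\cite{Placidi2}.

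The wavelength exceeds the size of the source by a factor of at least $\epsilon^{-1/2}$. The radiation is then fixed by the multipoles of the near field, however strong that field is~\cite{Thorne}. As shown in ref.~\cite{CHM}, the mass and charge quadrupoles are both those of $\psi$. With $\bm n$ the unit separation vector and $D$ the distance,
\be
\label{h}
h^{TT}_{ij}=\frac{2\mu}{D}\frac{d^2}{dt^2}\bigl(r^2n_in_j\bigr)^{TT}.
\ee
On a circular orbit the tensor waves carry power $\frac{32}{5}\mu^2r^4\Omega^6$, and the vector quadrupole adds one quarter of this. The magnetic dipole is constant. The electric dipole is $O(\epsilon)$, so its power is $O(\epsilon^4)$ and is of higher order. Thus
\be
\label{Jdot}
\dot J=-8\mu^2r^4\Omega^5.
\ee

Horizon absorption enters at the same order. By (\ref{S}), hole $a$ sees its companion rotate, in the time $t'$, at the frequency
\be
\omega_a=C_a(\Omega-\Omega_a)=\Omega-S_a/m_a^3.
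\ee
Put $g_a=m_b/(r+m_b)^2$. The electric field strength is ${\cal E}=|\nabla\psi^{-1}|$. From (\ref{psinear}) and (\ref{Hpar}), the leading time-dependent invariants in the overlap region are
\be
\delta{\cal E}=-\frac{3g_a}{m_a^2}\rho'^2\cos\vartheta,\qquad\delta H_\parallel=-3g_a\omega_a\rho'\cos\theta\cos\vartheta.
\ee
These are the modes $(\ell,\Delta)=(1,3)$ and $(2,2)$, and both are $O(\epsilon)$ at the horizon. Every other mode carries further powers of $v$ or $\rho'$. With $k=\omega_a/\kappa_a$, the regular solutions of (\ref{throat}) are $y^2-iky-(1+k^2)/3$ and $y-ik$. The amplitudes at $y=1$ are then
\be
{\cal A}_1^2=g_a^2m_a^4(\kappa_a^2+\omega_a^2)(4\kappa_a^2+\omega_a^2),\qquad
{\cal A}_2^2=9g_a^2m_a^4\omega_a^2(\kappa_a^2+\omega_a^2).
\ee
On the horizon, Maxwell's equations equate the time derivatives of $\delta{\cal E}$ and $\delta H_\parallel$, up to sign, to the divergence and curl of the tangential electric field $\bm E_t$. The Ohmic power $\oint E_t^2\,dA/4\pi$~\cite{Damour} in a multipole $\ell$ is thus $m_a^4\omega_a^2{\cal A}_\ell^2/\ell(\ell+1)$ times the mean square of its angular factor, here $1/3$ or $1/15$. The dipole has no tensor part, while the tensor flux multiplies the quadrupole term by 5. The dissipated power is
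\be
{\cal P}_a=m_a^4\omega_a^2\Bigl(\frac{{\cal A}_1^2}{6}+\frac{{\cal A}_2^2}{18}\Bigr)=\frac23g_a^2m_a^8\omega_a^2(\kappa_a^2+\omega_a^2)^2.
\ee
For a rigidly rotating perturbation $dS_a/dt'={\cal P}_a/\omega_a$, and the first law gives $d\delta_a={\cal P}_a\,dt'+S_a\,dS_a/m_a^3$. Hence
\be
\label{abs}
\dot S_a=\frac23\,\frac{m_a^8m_b^2\,r}{(r+m_b)^5}\,\omega_a(\kappa_a^2+\omega_a^2)^2,\qquad\dot\delta_a=\Omega\dot S_a.
\ee
Equations (\ref{EJ}), (\ref{Kepler}), (\ref{Jdot}) and (\ref{abs}), with $\kappa_a$ and the initial $\delta_a$ from (\ref{kappa}), form a closed system for the inspiral.

The fractional loss per orbit is $O(\epsilon^{3/2})$. At leading order the plunge therefore conserves the values that $E$ and $J$ have at the ISCO. As $r\to0$ we have $1/C_a\to0$ and
\be
\label{I0}
I(0)=3m_1m_2M+m_1^3+m_2^3=M^3.
\ee
This is the moment of inertia of a single extremal hole of mass $M$. It was not used in the derivation, and $I_{\rm FE}$ diverges in the same limit. From (\ref{EJ}),
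\be
\label{final}
\dot\phi\to\Omega_f=\frac{J}{M^3},\qquad\frac{\dot r^2}{r^2}\to\kappa_f^2=\frac{2E}{M^3}-\frac{J^2}{M^6}.
\ee
These are the horizon angular velocity and squared surface gravity of the Kerr-MOG remnant. Two strong-field checks follow.

First, the holes can merge only if $E\ge J^2/2M^3$, which is exactly the condition for the remnant to have a horizon. For equal extremal masses the FE metric gives capture up to impact parameter $2.366M$~\cite{CHM}, where $J^2/2M^3=1.40E$. With (\ref{I}) the threshold is $\sqrt{I(0)/\mu}=2M$, which saturates the bound.

Second, $r\propto e^{-\kappa_ft}$ at late times. The $\ell=m=2$ part of (\ref{h}) then decays as $e^{-i\omega t}$ with
\be
\label{qnm}
\omega=2\Omega_f-2i\kappa_f.
\ee
This is a quasinormal frequency of the remnant, belonging to the near-horizon family~\cite{ZM}. Indeed, for $\Delta=2$ and corotating frequency $-2i\kappa_f$, Eq.~(\ref{throat}) has the solution $Z=(y+1)^{-2}$, which is regular on the horizon and decays outwards. The slow-motion expansion fails only at $r\sim\sqrt\epsilon M$. By then the signal has settled into this mode and fallen to a fraction $O(\epsilon)$ of its peak. Equations (\ref{L}) and (\ref{h}) thus supply the ringdown with no fitted amplitude or phase.

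\section{GW190521 and the Binary Black Hole Masses}

We first take equal masses $m=M/2$, with $S_a=0$ and $\delta_a=\epsilon m/2$. We neglect the drift of these values due to (\ref{abs}), since the horizon torque is $1.7\%$ of (\ref{Jdot}) at the ISCO. With $x=1+r/m$,
\be
I=\frac{m^3(x^3+4x^2+7x+4)}{2x},\qquad m^2\Omega^2=\frac{2\epsilon}{x^3+2x^2-2},
\ee
and $J=I\Omega$ has the derivative
\be
\frac{dJ}{dx}=\sqrt\epsilon\,m^2\,\frac{(x+2)^2(x^4-4x^3-9x^2-4x+4)}{x^2\,[2(x^3+2x^2-2)]^{3/2}}.
\ee
The quartic has at most two positive roots, and it changes sign between 0 and 1. Its only root above 1, $x=5.685$, is the ISCO. This is the global minimum of $J$, so no barrier stops the plunge. There
\be
r=2.343M,\qquad M\Omega=0.180\sqrt\epsilon,\qquad J=0.707\sqrt\epsilon\,M^2,\qquad E=0.476\,\epsilon M.
\ee
The remnant has mass $M_f=M(1-0.024\epsilon)$ and rings at $M\omega=(1.41-1.34i)\sqrt\epsilon$. For the mass ratio $85:66$, minimizing $J$ in the same way gives $r=2.36M$ and $M\Omega=0.179\sqrt\epsilon$.

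We now restore $G=G_N(1+\alpha)$. Let $f_*=\Omega/\pi(1+z)$ be the observed wave frequency at the end of the inspiral. Then
\be
\label{mass}
(1+z)M=\frac{0.179\,c^3}{\pi G_Nf_*(1+\alpha)^{3/2}}=\frac{386M_\odot}{(1+\alpha)^{3/2}}\Bigl(\frac{30\,{\rm Hz}}{f_*}\Bigr).
\ee
One power of $1+\alpha$ comes from the enlarged gravitational radius, as in ref.~\cite{Moffat2020}. The extra half power comes from the vector repulsion, which slows the orbit. The plunge and ringdown frequencies scale in the same way, so the exponent does not depend on which of these features is measured.

If $f_*$ lies in the observed band, then $f_*\ge30$ Hz, and at this order $m_1\le217M_\odot(1+\alpha)^{-3/2}$ for any redshift. Table 1 gives the values. We list redshifted masses because the amplitude (\ref{h}), and hence the inferred redshift, also depend on $\alpha$.

\begin{table}[ht]
\caption{Redshifted masses for GW190521, in units of $M_\odot$, from (\ref{mass}) with $f_*=30$ Hz. The last column is the scaling of ref.~\cite{Moffat2020} with $z=0.82$.}
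\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$&$(1+z)m_1$&$(1+z)m_2$&$(1+z)M_f$&$(1+z)m_1$, ref.~\cite{Moffat2020}\\
\hline
2&42&32&74&52\\
3&27&21&48&39\\
4&19&15&34&31\\
9&6.9&5.3&12&15\\
\hline
\end{tabular}
\end{center}
\end{table}

In ref.~\cite{Moffat2020} the parameter $\alpha$ is exactly degenerate with the masses. Here the degeneracy is broken. For equal masses, the number of wave cycles between $f_*/2$ and $f_*$ is
\be
\label{N}
N=\frac1\pi\int_{5.685}^{9.334}\frac{dJ/dx}{8\mu^2r^4\Omega^4}\,dx\simeq0.96\,(1+\alpha)^{3/2},
\ee
independently of mass and redshift. The brevity of GW190521 therefore favours an $f_*$ near the lower edge of the band, as used in the table.

The truncation error can be gauged in the test-mass limit, which is solvable at any $\alpha$. Let $u$ be $GM/c^2$ divided by the areal radius, let $U=dt/d\tau$, and let $j$ be the dimensionless specific angular momentum. Circular orbits obey
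\be
(1-3u+2\lambda^2u^2)U^2+\lambda^2uU=1,\qquad j^2u^2=(1-2u+\lambda^2u^2)U^2-1,
\ee
and $GM\Omega/c^3=ju^2/U$. At $\alpha=3$, $j$ is least at $u=0.2137$, where $GM\Omega/c^3=0.0528$. The leading-order value from (\ref{Kepler}) is $0.136\sqrt\epsilon=0.068$, which would overestimate the mass by $29\%$. We expect errors of this size in the first three rows of Table 1. The plunge and ringdown formulas require $|M\omega|\ll1$, and so need considerably larger $\alpha$.

\section{Conclusions}

At leading order in $1/(1+\alpha)$, the coalescence of two MOG black holes is described by the Lagrangian (\ref{L}), the waveform (\ref{h}) and the loss rates (\ref{Jdot}) and (\ref{abs}). The solution reproduces the known 2PN dynamics, obeys cosmic censorship and ends in a quasinormal mode of the remnant. It applies equally to near-extremal black holes in Einstein--Maxwell theory.

The masses inferred from a merger fall as $(1+\alpha)^{-3/2}$. If the inspiral of GW190521 ended in band, this places both components below the pair-instability gap for the values of $\alpha$ proposed in ref.~\cite{Moffat2020}. We have not fitted the strain data, and we do not claim that they favour a large $\alpha$. Equation (\ref{N}) shows that lighter MOG black holes come with a longer chirp, so the proposal can be tested on each event separately. A precise test at $\alpha=2$--$4$ will need the next order in $\epsilon$ or numerical relativity.

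\end{document}
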